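\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Screw order at least the genus]{Triply periodic minimal surfaces whose screw order is at least their genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triply periodic minimal surfaces, gyroid, screw symmetry}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
We classify the embedded triply periodic minimal surfaces of genus $g$ with a side-preserving screw symmetry of order $n\ge g$. They form fourteen analytic 1-parameter families, of genus three to six. Eleven are classical. The others are the deformations tG and rGL of the gyroid, and a chiral hexagonal family of genus four, which we prove to exist and to be embedded for every hexagonal lattice. We also count the members of each family with a given lattice. In particular, a tG or rGL surface is determined by its axial ratio.
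\end{abstract}

\maketitle

\section{Introduction}

In this paper, a triply periodic minimal surface (TPMS) $M\subset\R^3$ is connected, properly embedded and not flat. The translations that preserve $M$ and each of its two sides form a lattice $\Lambda$, and the genus $g\ge3$ of $M/\Lambda$ is called the genus of $M$. A \emph{screw symmetry of order $n$} is a side-preserving symmetry of $M$ whose linear part is a rotation of order $n$. Rotations are allowed, and the axis is always vertical. Surfaces are identified if they differ by a similarity that preserves the vertical direction.

Most classical TPMSs are generated from a small piece by reflections in planes or lines \cite{schwarz,schoen,karcher,fw}. Schoen's gyroid and the Lidinoid, whose embeddedness is due to Gro\ss e-Brauckmann and Wohlgemuth~\cite{gw}, are exceptions. They belong to two families of genus three, tG and rGL, with screw symmetries of order $4$ and $3$. These were found numerically~\cite{fhl,fh}, and Weyhaupt~\cite{weyhaupt} constructed them near the gyroid and the Lidinoid. Chen~\cite{chen} proved that they extend to saddle tower limits on one side and to Schwarz' tD and rPD families on the other. His intermediate value argument does not tell how many solutions there are, or which lattices occur. He conjectured that in genus three these screw symmetries occur only in the known families.

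A similar family of genus four, with screw symmetry of order $6$, was obtained from the quartz network by Markande, Saba, Schr\"oder-Turk and Matsumoto~\cite{qtz}. They call it QTZ--QZD, and we write QTZ. To our knowledge it was also found numerically by Chen, as a ``gyrating H$'$--T'' surface. The Weierstrass representation in~\cite{qtz} is derived with the help of a computed mesh. Gluing methods such as~\cite{ct} give surfaces without reflections rigorously, but only near a degenerate limit.

\medskip

We treat all these surfaces together, under the single hypothesis $n\ge g$. Let $\Gamma$ be the group generated by $\Lambda$ and the screw symmetry. The length of the shortest vertical vector of $\Lambda$ is an integer $d$ times the least positive vertical displacement in $\Gamma$. We call $(n,g,d)$ the \emph{type} of $M$. The \emph{axial ratio} $\varrho$ is the length of the shortest vertical vector of $\Lambda$ divided by that of the shortest horizontal one.

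\begin{theorem}[Classification]\label{thm:class}
The TPMSs of genus $g$ with a screw symmetry of order $n\ge g$ form the fourteen families of Table~\ref{tbl}. Each family is a single open real analytic arc, and the arcs are disjoint. The tG arc, which contains the gyroid, has one endpoint on tD. The rGL arc, which contains the gyroid and the Lidinoid, has one endpoint on rPD.
\end{theorem}

\begin{theorem}[QTZ]\label{thm:qtz}
For every $\varrho>0$ there is exactly one TPMS of type $(6,4,3)$ with axial ratio $\varrho$. It is chiral and contains no straight line. The family tends to Scherk towers over the vertices of a kagome net as $\varrho\to0$, and to a doubly periodic Scherk surface as $\varrho\to\infty$.
\end{theorem}

\begin{theorem}[Axial ratio]\label{thm:ratio}\leavevmode
\begin{itemize}
\item On tG and on rGL, $\varrho$ is a diffeomorphism onto $(0,\varrho_*)$, where $\varrho_*$ is the axial ratio of the endpoint on tD or rPD.
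\item On tD, CLP and QTZ, $\varrho$ is a diffeomorphism onto $(0,\infty)$.
\item On each of the other nine families, $\varrho$ tends to $0$ at both ends and has exactly one critical point.
\end{itemize}
\end{theorem}

\begin{table}[htb]
\begin{tabular}{c|l|c|c|c}
$(n,g,d)$ & families & $k$ & $t$ & cusp\\ \hline
$(3,3,1)$ & H & 3 & $\tau/2$ & $0$\\
$(3,3,3)$ & rPD, rGL & 3 & $\tau/2$ & $\pm2/3$\\
$(4,3,1)$ & tP & 2 & $\tau/2$ & $0$\\
$(4,3,2)$ & CLP & 2 & $1/2$ & $1/2$\\
$(4,3,4)$ & tD, tG & 2 & $1/2$ & $\pm1/4$\\
$(4,4,1)$ & S$'$--S$''$ & 4 & $\tau/3$ & $0$\\
$(4,4,2)$ & I-WP & 4 & $\tau/3$ & $3/2$\\
$(6,4,1)$ & H$'$--T & 2 & $\tau/3$ & $0$\\
$(6,4,3)$ & QTZ & 2 & $1/3$ & $\pm1/3$\\
$(6,5,1)$ & H$''$--R & 3 & $\tau/4$ & $0$\\
$(6,5,2)$ & T-WP & 3 & $1/4+\tau/2$ & $1/2$\\
$(6,6,1)$ & T$'$--R$'$ & 6 & $2\tau/5$ & $0$
\end{tabular}
\medskip
\caption{The fourteen families. The last three columns are explained in Sections~\ref{sec:sym}, \ref{sec:weier} and~\ref{sec:proof}.}\label{tbl}
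\end{table}

The case $g=3$ of Theorem~\ref{thm:class} is Chen's conjecture. The emphasis here is on the passage to genus four, five and six, and on Theorem~\ref{thm:ratio}, which turns the existence of tG and rGL into existence and uniqueness for a prescribed lattice.

\medskip

Here is an outline. The hypothesis $n\ge g$ makes $M/\Gamma$ a torus on which the Gauss map has one zero and one pole. The period condition says that a holomorphic function $\psi$ of the modulus $\tau$ is positive. We deform a given surface so that $\psi$ decreases. Embeddedness forces the deformation to end at one of a short list of rational boundary points, and counting these points determines the solution set. The axial ratio is controlled by a maximum principle on a modular curve.

Classifying minimal surfaces by deforming them to a degenerate limit is the strategy of~\cite{mpr,pt}. Weierstrass data on the quotient torus were used in~\cite{weyhaupt,chen}, and powers of theta quotients in~\cite{fw}. The functions $\psi$ are elliptic hypergeometric integrals. Their ratios develop Veech's hyperbolic structure~\cite{veech} on $Y_1(N)$, whose cusps were analyzed by Ghazouani and Pirio~\cite{gp}. Lemmas~\ref{lem:V} and~\ref{lem:cusp} are versions of their results, which we prove in the form needed here.

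Sections~\ref{sec:sym} and~\ref{sec:weier} derive the Weierstrass data, and Section~\ref{sec:period} the period condition. Section~\ref{sec:proof} contains the classification and the construction of QTZ. The axial ratio is studied in Section~\ref{sec:ratio}, with one estimate left to the Appendix. Section~\ref{sec:discuss} lists consequences and open cases.

\section{Symmetries}\label{sec:sym}

Let $M$ have a screw symmetry of order $n\ge g$, so that $n\in\{3,4,6\}$. Use coordinates $(W,h)\in\C\times\R$. The cyclic group $\Gamma/\Lambda$ acts holomorphically on $\Sigma=M/\Lambda$, and a generator multiplies the Gauss map $G$ by a primitive $n$-th root of unity. Recall that $G$ has degree $N:=g-1$, and that its zeros and poles are the zeros of the height differential, with the same orders~\cite{meeks}.

\begin{lemma}\label{lem:torus}
The quotient $E=M/\Gamma$ is a torus. The zeros of $G$ form one orbit, and so do the poles. These are the only ramification points of $\Sigma\to E$, and their stabilizers have a common order $k\ge2$. With $a:=1-1/k$ we have $N=na$. The difference $t\in E$ of the pole and the zero has exact order $N$.
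\end{lemma}

\begin{proof}
The height differential descends to $E$, so $E$ has genus $g'\ge1$. The Riemann--Hurwitz formula gives $n(g'-1)\le g-1<n$, hence $g'=1$. The height differential has no zero on $E$. On $\Sigma$ it therefore vanishes to order $k-1$ at a point with stabilizer of order $k$. An orbit of zeros of $G$ thus contributes $n(1-1/k)\ge n/2$ to $\deg G<n$, and there is just one orbit. The same holds for the poles.

On $E$ the function $G^n$ has one zero and one pole, both of order $N\le5$. So $Nt=0$ by Abel's Theorem. A smaller order is conceivable only for $N=4$, $n=6$ and $2t=0$. Then $G^6$ would be a square on $E$ and $G^3$ would descend, which is false.
\end{proof}

Let $\Gamma_0\subset\Gamma$ be the subgroup that preserves $h$. It acts on $\C$ as a wallpaper group containing a rotation of order $k$. So $O=\C/\Gamma_0$ is a flat sphere with cone points of orders
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
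\]
A generator of $\Gamma/\Gamma_0\cong\Z$ induces an orientation-preserving isometry of $O$ of order $d$. Such an isometry is determined by its action on the cone points. In the four cases we get, respectively,
\begin{equation}\label{eq:d}
d\le4,\qquad d\le3,\qquad d\le2,\qquad d=1.
\end{equation}

\section{Weierstrass parameterization}\label{sec:weier}

The periods of $dh$ on $E$ are the vertical displacements in $\Gamma$, and they form a cyclic group. After scaling $M$ we may write $E=\C/\langle1,\tau\rangle$ and $h=\im z$. The group is then generated by $\eta:=\im\tau$. Write $t=x+y\tau$ with $x,y\in\frac1N\Z$ and $0\le y<1$. With $\vartheta$ the odd theta function, put
\[
F(z)=e^{2\pi iyz}\,\frac{\vartheta(t/2+z)}{\vartheta(t/2-z)}.
\]
Then $F(z+1)=e^{2\pi iy}F(z)$, $F(z+\tau)=e^{-2\pi ix}F(z)$ and $F(-z)=1/F(z)$. The product expansion of $\vartheta$ gives $\log|F(z)|=\mathcal G(z+t/2)-\mathcal G(z-t/2)$, where $\mathcal G$ is doubly periodic and, for $0\le\im z\le\eta$,
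\begin{equation}\label{eq:green}
\mathcal G(z)=\pi\im z\Big(1-\frac{\im z}{\eta}\Big)+\sum_{j\ge0}\log\big|(1-e^{2\pi i(j\tau+z)})(1-e^{2\pi i((j+1)\tau-z)})\big|.
\end{equation}

Place the zero of $G$ at $-t/2$. Then $\log|G/F^a|$ is harmonic on $E$, so $G=\lambda F^a$ for a constant $\lambda$, and $\Sigma$ is the Riemann surface of $F^a$. Up to a rotation, the Weierstrass representation reads
\begin{equation}\label{eq:weier}
dW=\tfrac12\big(G\,dz+\overline{G^{-1}dz}\big),\qquad h=\im z.
\end{equation}
Define
\[
A(\tau)=\int_E|F|^{2a}=\int_E|F|^{-2a},
\]
using Euclidean area. Since $\Sigma$ bounds in $\R^3/\Lambda$, we have $0=\frac i2\int_EdW\wedge d\overline W=\frac14(|\lambda|^2-|\lambda|^{-2})A$. After another rotation, $\lambda=1$.

For fixed $(k,x,y)$ and any $\tau$ in the upper half-plane $\HH$, let $M_\tau$ be the minimal immersion~\eqref{eq:weier} with $G=F^a$. The surface determines $(\tau,t)$ up to the changes $\tau\mapsto\tau+1$, $t\mapsto-t$ and $(\tau,t)\mapsto(-\bar\tau,-\bar t\,)$, all of which give congruent surfaces.

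\begin{lemma}\label{lem:data}
We may assume that $(n,g,k,t)$ appears in Table~\ref{tbl}. If $y=0$, then $O$ has four cone points. If $y>0$, it has three, and both $1/(ay)$ and $1/(a(1-y))$ occur among their orders.
\end{lemma}

\begin{proof}
We may take $y\le1/2$. A regular level set of $h$ is a single circle in $E$. As $M$ is embedded, it projects to a simple closed curve in $O$ that avoids the cone points. The direction of this curve is $\arg G$. By~\eqref{eq:green} its total turning, divided by $2\pi$, is $ay$ on some levels and, if $y>0$, is $-a(1-y)$ on the others.

By Gauss--Bonnet this number lies in $\frac12\Z$ if $O$ has four cone points. Otherwise it is $\pm1$ or $\pm1/k'$, where $k'$ is the order of a cone point. Since $0\le ay<1/2$, the claims about $O$ follow. In particular $y=0$ forces $k=2$, and $y=1/5$ is impossible. If $y$ has denominator $N$, a translation of $\tau$ makes $x=0$. The remaining cases reduce to $t=1/2$, $t=1/3$ and $t=1/4+\tau/2$.
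\end{proof}

\begin{lemma}\label{lem:curv}
The principal curvatures of $M_\tau$ are bounded by $C/|\beta|$, where $\beta$ is a shortest nonzero vector of $\langle1,\tau\rangle$ and $C$ is a constant.
\end{lemma}

\begin{proof}
Their absolute value is $|\nabla U|/\cosh^2U$, where $U=a\log|F|$ and the gradient is Euclidean. Dividing $z$ by $\beta$, we may assume $\beta=1$, so that $\eta\ge\sqrt3/2$. Let $\delta$ be the minimum of $1$ and the distance to the zeros and poles, which are at least $1/N$ apart. Formula~\eqref{eq:green} gives $|\nabla U|\le C/\delta$. Near the pole and the zero it gives $\pm U/a=\log(1/\delta)+\pi y(1-y)\eta+O(1)$. So the curvature is at most $C\delta^{2a-1}$, and $2a\ge1$.
\end{proof}

\section{Period conditions}\label{sec:period}

\subsection{A real space of holomorphic functions}

Fix $(k,x,y)$. The real coordinates $(u,v)$ with $z=u+v\tau$ identify the tori $E$ for all $\tau$, together with their marked points and their covers $\Sigma$. Put $\omega=F^adz$ and $\omega^*=F^{-a}dz$. Let $V$ be the real vector space of functions $\psi\colon\HH\to\C$ for which the class
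\begin{equation}\label{eq:class}
\xi_\psi=\big[\bar\psi\,\omega+\psi\,\overline{\omega^*}\big]/A\ \in H^1(\Sigma,\C)
\end{equation}
does not depend on $\tau$.

\begin{lemma}\label{lem:V}
The functions in $V$ are holomorphic, and evaluation at any point is an isomorphism $V\to\C$. For $0\ne\psi\in V$ there is $\phi\in V$ with
\begin{equation}\label{eq:wronski}
\im(\bar\psi\phi)=A,\qquad\psi'\phi-\psi\phi'=1.
\end{equation}
In particular, all $\psi\in V$ solve one equation $\psi''+Q\psi=0$ with $Q$ holomorphic on $\HH$.
\end{lemma}

\begin{proof}
If a holomorphic form on $\Sigma$ transforms like $\omega$ under the deck group, its quotient by $\omega$ is an elliptic function with at most one simple pole, hence a constant. The same holds for $\omega^*$. So $[\omega]$ and $[\overline{\omega^*}]$ are a basis of an eigenspace of the deck group, which does not depend on $\tau$. Lift $z\mapsto-z$ to a map $\iota$ with $F^a\circ\iota=F^{-a}$. The antilinear map $\xi\mapsto-\overline{\iota^*\xi}$ is independent of $\tau$ and exchanges the two basis vectors. Its fixed set in the eigenspace consists, for each $\tau$, of the classes~\eqref{eq:class} with $\psi\in\C$. Hence evaluation is an isomorphism.

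Consider the topological Hermitian form $\langle\xi,\xi'\rangle=\frac i2\int_E\xi\wedge\bar\xi'$. The two basis vectors are orthogonal, with squares $A$ and $-A$. Thus $\psi=\langle\omega,\xi_\psi\rangle$, which is holomorphic because the periods of $\omega$ are. Moreover $\langle\xi_\psi,\xi_\phi\rangle=2i\im(\bar\psi\phi)/A$ is constant, which gives the first identity.

At fixed $(u,v)$ we have $\partial_\tau\omega=(a\,\partial_\tau\log F)\,\omega+F^adv$, with $\partial_\tau\log F$ bounded. So $\langle\partial_\tau\omega,\overline{\omega^*}\rangle=\frac i2\int_Edv\wedge dz=-\frac i2$, and
\[
A\psi'=\langle\partial_\tau\omega,\omega\rangle\,\psi-\tfrac i2\bar\psi
\]
for all $\psi\in V$. The second identity follows.
\end{proof}

\subsection{Cusps and mirrors}

Both $V$ and $A$ depend only on $k$ and on $\pm(x,y)$ modulo $\Z^2$. Let $r/s$ be a reduced fraction, and let $\tau\mapsto\tilde\tau$ be a modular transformation with denominator $\beta=s\tau-r$. We mark with a tilde all quantities in the coordinate $\tilde z=z/\beta$. Up to a translation, $F$ changes by a unimodular constant. Therefore
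\begin{equation}\label{eq:modular}
V=\beta\tilde V,\qquad A=|\beta|^2\tilde A,\qquad Q\,d\tau^2=\tilde Q\,d\tilde\tau^2,\qquad\tilde y\equiv-(sx+ry)\pmod1.
\end{equation}
We call the cusp $r/s$ \emph{flat} if $\tilde y=0$, and \emph{conical} otherwise. This includes $\infty=1/0$.

In the same way, $(\tau,t)\mapsto(-\bar\tau,-\bar t\,)$ conjugates the functions in $V$. A \emph{mirror} is the fixed geodesic of a reflection in the extended modular group that preserves $\pm t$. By Lemma~\ref{lem:V}, if $\psi\in V$ is real at one point of a vertical mirror, then $\psi$ is symmetric in that mirror and real along all of it.

\begin{lemma}\label{lem:cusp}\leavevmode
\begin{enumerate}
\item If $y=0$, then $V$ is spanned by $i\psi_0$ and $i\psi_0\cdot(\tau+f)$. Here $\psi_0$ and $f$ are holomorphic functions of $q=e^{2\pi i\tau}$ on the unit disc, and
\[
\psi_0=1+4a^2\sin^2(\pi x)\,q+\cdots
\]
is positive for real $q$. The class $\xi_\psi$ vanishes on the level curves of $h$ if and only if $\psi\in\R\,i\psi_0$.
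\item If $y>0$, put $\mu=ay(1-y)$. Then $V=\{cf_-+\bar cf_+:c\in\C\}$ and $A=|f_-|^2-|f_+|^2$, where $f_\pm=e^{\pm i\pi\mu\tau}u_\pm$. The $u_\pm$ are holomorphic functions of $e^{2\pi i\tau/N}$ on the unit disc with $u_\pm(0)\ne0$. Moreover $|f_+/f_-|\le e^{-2\pi\mu\eta}$, and
\begin{equation}\label{eq:c0}
|u_-(0)|^2=\frac1{4\pi}\sum_{j\ge0}\binom{-a}{j}^2\Big(\frac1{j+ay}+\frac1{j+a(1-y)}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near the line $\im z=\eta/2$ the function $F^a$ has period $1$. Up to a unimodular constant, the product expansion gives
\[
F^a(\tau/2+z)=\exp\Big(4a\sum_{j\ge1}\frac{q^{j/2}\sin(\pi jx)\sin(2\pi jz)}{j(1-q^j)}\Big).
\]
Let $\psi_0$ be the integral of the right side over $0\le z\le1$. It is a real power series in $q$ with the stated first terms. Up to the same constant, the period of $\xi_\psi$ on a level curve is $2\re(\bar\psi\psi_0)/A$. This vanishes for some $\psi\ne0$, and then $\psi_0/\psi$ is holomorphic and imaginary, hence constant. So $i\psi_0\in V$, and $\psi_0$ has no zero. For $\psi=i\psi_0$, equation~\eqref{eq:wronski} gives $(\phi/\psi)'=\psi_0^{-2}$, and we integrate.

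(2) By~\eqref{eq:green}, as $\eta\to\infty$,
\[
e^{-\pi y(1-y)\eta}\,|F(t/2+z)|\to e^{\pi(1-2y)\im z}/|2\sin\pi z|.
\]
On $-y\eta<\im z<(1-y)\eta$ the left side is at most a constant times the limit. Dominated convergence and Parseval's formula show that $Ae^{-2\pi\mu\eta}$ tends to the right side of~\eqref{eq:c0}.

By~\eqref{eq:wronski}, the map $\sigma=\phi/\psi\colon\HH\to\HH$ pulls the hyperbolic metric back to $|d\tau|/A$. Hence $\sigma$ converges to a point of $\HH$ as $\eta\to\infty$ with $\re\tau$ bounded. Choose the basis so that this point is $i$. The translation $\tau\mapsto\tau+N$ acts on $\sigma$ by an isometry, which must fix $i$. Put $f_\pm=(\phi\mp i\psi)/2$ and $\zeta=f_+/f_-$. Then $|\zeta|<1$, and the translation multiplies $\zeta$ by a unimodular constant. So, for some $\mu'>0$, the function $\zeta e^{-2\pi i\mu'\tau}$ is holomorphic in $e^{2\pi i\tau/N}$ and nonzero at $0$. By the maximum principle it is bounded by $1$. From $2|\zeta'|/(1-|\zeta|^2)=1/A$ we get $\mu'=\mu$. Since $\zeta'f_-^2$ is constant, the claims follow.
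\end{proof}

\subsection{Deforming an embedded surface}

Let $M=M_{\tau_0}$ be a TPMS as in Section~\ref{sec:sym}. Choose $\psi\in V$ with $\psi(\tau_0)>0$. The period condition is
\begin{equation}\label{eq:period}
\psi(\tau)>0.
\end{equation}
Let $\cC$ be the component of its solution set that contains $\tau_0$. It is closed in $\HH$, since $\psi$ has no zero.

\begin{lemma}\label{lem:deform}
For all $\tau\in\cC$, the surface $M_\tau$ is a TPMS of the same type as $M$. Its axial ratio is a constant multiple of $\eta\psi/A$.
\end{lemma}

\begin{proof}
On $\cC$ we have $2[dW]=(A/\psi)\,\xi_\psi$ and $[dh]=\eta[dv]$. So the periods of $M_\tau$ on $\Sigma$ arise from those of $M$ by a horizontal and a vertical scaling. We obtain a continuous family of minimal immersions of $\Sigma$ into flat tori.

Embeddedness is an open condition. It is closed by the argument of~\cite{meeks}: by the maximum principle, a limit of embeddings covers an embedded minimal surface. Lifted to $\R^3$, this surface is two-sided. The sheets of a nearby embedding over it are ordered, and connectedness leaves only one sheet.

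Finally, an additional side-preserving translation would lower the genus to some $g'$ with $g'-1\le(g-1)/2<n/2$, contrary to Lemma~\ref{lem:torus}.
\end{proof}

\begin{lemma}\label{lem:compact}
For each $\epsilon>0$, the set $\{\tau\in\cC:\eta\ge\epsilon,\ \psi\le1/\epsilon\}$ is compact.
\end{lemma}

\begin{proof}
If $y=0$, a regular level curve has two cone points of $O$ on each side. Its holonomy is then a nonzero translation, so $\psi\notin\R\,i\psi_0$. Hence $|\psi|\to\infty$ as $|\tau|\to\infty$ with $\eta\ge\epsilon$. If $y>0$, then $\log\psi+i\pi\mu\tau$ is bounded for $\eta\ge\epsilon$, and $\im\log\psi$ is constant on $\cC$.
\end{proof}

\section{Classification and existence proof}\label{sec:proof}

\subsection{The ends of the solution set}

We use two known facts.
\begin{itemize}
\item A connected, properly embedded minimal surface in $\R^3$ with principal curvatures bounded by $\kappa$ has an embedded open tubular neighborhood of radius $1/\kappa$~\cite{mr}.
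\item Two disjoint, connected, properly immersed minimal surfaces in $\R^3$ are parallel planes~\cite{hm}.
\end{itemize}

A \emph{sector} at $r/s\ne\infty$ is a region $|\tau-r/s|\le C\eta$. We take $s>0$. For a flat cusp define
\[
\psi^{r/s}=-i(s\tau-r)\,\tilde\psi_0\ \in V.
\]
As $\tau\to r/s$ in a sector, $\tilde\psi_0\to1$ exponentially fast, so the derivative of $\psi^{r/s}$ tends to $-is$. Near the cusp, $\{\psi^{r/s}>0\}$ therefore meets every wide sector in one and the same arc, which is asymptotically vertical. Let $\cC_{r/s}$ be the component containing this arc.

\begin{lemma}\label{lem:end}
A path in $\cC$ along which $\eta\to0$ converges, within a sector, to a cusp $r/s$.
\begin{enumerate}
\item If the cusp is flat, then $\psi$ is a positive multiple of $\psi^{r/s}$, $\cC=\cC_{r/s}$ and $s=d$.
\item If the cusp is conical, then $\psi\to\infty$ and $da\tilde y/s\in\Z$. Here we choose the sign of $t$ so that $\tilde y\le1/2$.
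\end{enumerate}
\end{lemma}

\begin{proof}
At a zero of $G$ the normal line is vertical, and it meets $M_\tau$ again within distance $d\eta$. By the first fact and Lemma~\ref{lem:curv}, a shortest vector $\beta=s\tau-r$ satisfies $|\beta|\le C\eta$. For small $\eta$ this gives $1\le s\le C$. The corresponding sectors are separated from each other at small heights, so the path converges within one of them. Note that $\tilde\eta=\eta/|\beta|^2$ is comparable to $1/\eta$.

If the cusp is conical, $\psi\to\infty$ by~\eqref{eq:modular} and Lemma~\ref{lem:cusp}. If it is flat, then $\psi=i\beta\tilde\psi_0\cdot(c_1+c_2(\tilde\tau+\tilde f))$ with $c_1,c_2$ real. Since $\beta\tilde\tau\to-1/s$, this tends to $-ic_2/s$. Positivity forces $c_2=0$ and $c_1<0$, hence $\cC=\cC_{r/s}$. Moreover $\xi_\psi$ vanishes on the closed curves in direction $\beta$. The period of such a curve is thus vertical, of length $s\eta$, and $d$ divides $s$.

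Now scale $M_\tau$ by $1/|\beta|$, and pass to a sequence with $\beta/|\beta|\to e^{i\theta}$. Then $\sin\theta=\lim s\eta/|\beta|>0$. The scaled surfaces have bounded curvature and uniform tubular neighborhoods. For any choice of base points, a subsequence converges with multiplicity one to a properly embedded minimal surface. The limit and its normal are invariant under the vertical translation by $(d/s)\sin\theta$. Take the base point $\tilde z=0$ in the flat case and $\tilde z=\tilde\tau/2$ in the conical case. The component through it has height $\im(e^{i\theta}z)$ and, up to a unimodular constant, Gauss map
\begin{equation}\label{eq:limit}
\Big(\frac{\sin\pi(\tilde x/2+z)}{\sin\pi(\tilde x/2-z)}\Big)^a\qquad\text{or}\qquad e^{2\pi ia\tilde yz},
\end{equation}
respectively. By the second fact there is no other component. In the flat case, the heights of the zeros of the Gauss map form a coset of $\Z\sin\theta$, so $s$ divides $d$. In the conical case, the heights of the points with a given normal form a coset of $\Z\sin\theta/(a\tilde y)$, so $da\tilde y/s\in\Z$.
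\end{proof}

Let $L$ be the least positive integer such that $\tau\mapsto\tau+L$ preserves $\pm t$. For the data in Table~\ref{tbl}, $L=N$ if $x=0$, and $L=1$ otherwise.

\begin{proposition}\label{prop:tree}
The type of $M$ appears in Table~\ref{tbl}, and $\cC=\cC_c$, where $c$ is congruent modulo $L$ to a cusp listed in that row. Moreover one of the following holds.
\begin{enumerate}
\item $\cC$ is an analytic arc on which $\psi'\ne0$.
\item $d\ge3$, $\cC$ meets a vertical mirror, and $\psi'$ has exactly one zero on $\cC$, which is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\arg\psi$ is harmonic and not constant, $\cC$ is a locally finite graph without cycles. Its vertices are the zeros of $\psi'$ on it. From a zero of order $j$ there issue $j+1$ edges on which $\psi$ decreases. Any path with decreasing $\psi$ can be continued until it leaves every compact set. By Lemmas~\ref{lem:compact} and~\ref{lem:end} it ends at a flat cusp $c=r/d$, and $\cC=\cC_c$. Call such a cusp a \emph{sink} of $\cC$.

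A sink satisfies $\gcd(r,d)=1$ and $dx+ry\in\Z$, while $d$ is bounded by~\eqref{eq:d} and Lemma~\ref{lem:data}. This leaves the following.
\begin{itemize}
\item For $t=1/2$ we get $d=2$ or $4$, and for $t=1/3$ we get $d=3$.
\item For $x=0$, $N$ divides $r$, so $d$ is prime to $N$. Apart from $d=1$, this allows only $d=3$ for $(k,N)=(3,2)$ and $d=2$ for $(k,N)=(4,3)$.
\item For $t=1/4+\tau/2$ we get $d=2$.
\end{itemize}
These are the rows and cusps of the table.

Two distinct sinks cannot differ by a multiple of $L$. Otherwise the translation between them would preserve $\cC$ and multiply $\psi$ by a positive constant, contrary to Lemma~\ref{lem:compact}. So there are at most two sinks. If there are two, then $d\ge3$ and they are exchanged by the reflection in a vertical mirror. Then $\cC$ is symmetric and connected, so it meets the mirror.

Two descending paths that separate reach different sinks, since otherwise they would merge and form a cycle. So a vertex produces at least two sinks. A multiple zero of $\psi'$, or two vertices joined by an edge, would produce at least three.
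\end{proof}

Opposite cusps give congruent surfaces. So if a type occurs at all, the surfaces of that type are exactly the $M_\tau$ with $\tau$ in one set $\cC_c$.

\subsection{Types that contain a classical surface}

Each type other than $(6,4,3)$ is realized by the known embedded surfaces named first in its row~\cite{schwarz,schoen,karcher,fw}. In the order of the table, their groups $\Gamma$ are $P3$, $R3$, $P4$, $P4_2$, $I4_1$, $P4$, $I4$, $P6$, $P6$, $P6_3$, $P6$. The least familiar is Karcher's T-WP. It is the twin of rPD whose necks are stacked in the periodic order $ABAC$; see~\cite{fw,twin}.

If $d\le2$, the line $\re\tau=c$ is a mirror on which $\psi^c$ is positive. By Proposition~\ref{prop:tree}, $\cC$ is this line.

Consider the types $(4,3,4)$ and $(3,3,3)$. The tD and rPD surfaces have vertical symmetry planes, so $\cC$ meets a vertical mirror, and hence contains it. By Lemma~\ref{lem:end} the foot of this mirror is not a flat cusp. We may thus take the mirror to be $\re\tau=0$ for tD and $\re\tau=1$ for rPD. At both of its ends $\psi\to\infty$, so it carries a vertex $\tau_*$. By Proposition~\ref{prop:tree}, $\cC$ consists of the mirror and two symmetric analytic arcs that descend from $\tau_*$ to the sinks.

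The set $\cC$ meets no second vertical mirror, as the two reflections would contradict Lemma~\ref{lem:compact}. So one of the arcs runs in $0<\re\tau<1/2$ to $1/4$, or in $0<\re\tau<1$ to $2/3$, respectively. These arcs contain all the remaining surfaces of genus three. They are therefore the tG and rGL families of~\cite{chen}, and contain the gyroid and the Lidinoid as stated.

\subsection{QTZ family}

\begin{proposition}\label{prop:exist}
The type $(6,4,3)$ occurs.
\end{proposition}

\begin{proof}
Take $k=2$ and $t=1/3$, and let $\tau$ tend to $1/3$ along the arc that defines $\cC_{1/3}$. Then $\beta=3\tau-1$ satisfies $\beta/|\beta|\to i$, and $\tilde t=\pm1/3$. Fix a large $D$. Cut $E$ into the annulus $|\im\tilde z|\le D$, which contains the zero and the pole, and a long complementary annulus.

We first determine the holonomy group $\Gamma$ of $M_\tau$. By Lemma~\ref{lem:cusp}, both boundary circles have as holonomy the vertical translation $T$ by $3\eta$. Hence the half-turns around the zero and the pole coincide; call them $R$. A loop in direction $\tilde\tau$ gives a screw motion $S$ with angle $\pm\pi/3$ modulo $\pi$. Replacing $S$ by $SR$ if necessary, we take the angle to be $\pm\pi/3$. The axes of $R$ and $S$ differ, since otherwise $|W|$, measured from the common axis, would attain a maximum.

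So $\Gamma=\langle R,S,T\rangle$ acts on the horizontal plane as the $(2,3,6)$ triangle group. In space, the relators $R^2$, $(SR)^3$ and $S^6$ are vertical translations by multiples of $3\eta$. Hence the kernel of the action is $\langle T\rangle$, and $\Gamma$ is a space group. The segment from the center of $R$ to its image under $S$ generates a kagome net. Its vertices correspond to the cosets of $\langle R,T\rangle$, and its edges to the cosets of $\langle T\rangle$. So in the $\Gamma$-cover of $E$, the first annulus lifts to one piece per vertex, and the second to one strip per edge.

Scale by $1/|\beta|$. By~\eqref{eq:limit}, each vertex piece converges to the central part of a singly periodic Scherk surface, which is embedded. This remains true if $D$ is replaced by any larger constant. On a strip, $G$ is within $O(e^{-2\pi D})$ of a unimodular constant. So the strip is a $T$-periodic graph of small slope over a vertical plane. Its width tends to infinity, and it joins the pieces at the two ends of its edge. Seen from either end, it stays in a thin wedge around that edge. Hence, for $D$ large and $\tau$ close to $1/3$, the pieces and strips meet only along their common boundaries.

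Thus $M_\tau$ is a TPMS with $n=6$. Its genus is at most $4$, hence equal to $4$ by Lemma~\ref{lem:torus}, and $d=3$ by Lemma~\ref{lem:end}.
\end{proof}

\begin{proposition}\label{prop:qtz}
A TPMS of type $(6,4,3)$ is chiral and contains no straight line. The set $\cC_{1/3}$ is an analytic arc in $0<\re\tau<1/2$ from $1/3$ to $\infty$, on which $\psi'\ne0$.
\end{proposition}

\begin{proof}
Since $n=6$, every symmetry of $M$ preserves the vertical direction and normalizes $\Gamma$. The elements of $\Gamma$ with vertical displacement $\eta$ rotate by $-\pi/3$ modulo $\pi$. An orientation-reversing isometry would change this sign, so $M$ is chiral.

An isometry of $O$ of order $3$ fixes exactly one of the four cone points. The vertical lines over this point form one $\Gamma$-orbit, and each is preserved by an element of vertical displacement $\eta$. Such a line can meet $M$ only at heights in $\eta\Z$, transversally, and alternately in zeros and poles of $G$. But that element maps zeros to zeros and poles to poles. So the lines miss $M$, and they all lie on one side. Every symmetry permutes them, hence preserves the sides. The half-turn around a line in $M$ would exchange the sides, so there is no such line.

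If $\re\tau\in\frac12\Z$, then $F$ is real on the real axis and $M_\tau$ contains a line. So $\cC_{1/3}$ meets no vertical mirror, and it is an arc in the stated strip by Proposition~\ref{prop:tree}. Suppose that $\eta\to0$ at the end where $\psi$ increases. By Lemma~\ref{lem:end} the limit is a conical cusp with $da\tilde y/s=1/(2s)\in\Z$, which is absurd. Hence $\eta\to\infty$.
\end{proof}

This proves Theorem~\ref{thm:class}. As $\eta\to\infty$ along QTZ, the Gauss map tends to the first function in~\eqref{eq:limit} and $h=\im z$. These are the data of a doubly periodic Scherk surface. So Theorem~\ref{thm:qtz} will follow from Theorem~\ref{thm:ratio}.

\section{The axial ratio}\label{sec:ratio}

Put $m=A/\eta$. By~\eqref{eq:modular} this is a function on the modular curve $Y_1(N)$, the quotient of $\HH$ by the stabilizer of $\pm t$. On $\cC$ the axial ratio is proportional to $\psi/m$. By Lemma~\ref{lem:cusp}, $\varrho\to\infty$ at an end where $\eta\to\infty$ and $y=0$, and $\varrho\to0$ at every other cusp end. It remains to find the critical points of $\varrho$.

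\subsection{The eleven vertical lines}

The function $Q$ is a modular form of weight $4$. By the valence formula it has $1$, $4/3$, $2$, $4$ zeros for $N=2,3,4,5$. By Lemma~\ref{lem:cusp}, $\tilde Q$ tends to $\pi^2\tilde\mu^2>0$ at a conical cusp, and at a flat cusp $\tilde Q=16\pi^2a^2\sin^2(\pi\tilde x)\,\tilde q+\cdots$. There are $1,1,1,2$ flat cusps, which leaves $0$, $1/3$, $1$, $2$ zeros in $Y_1(N)$.

We claim that $Q$ has at most one zero on each of our lines. For $N=3$ the mirrors tile $\HH$ by triangles with a single finite vertex, and $Q$ vanishes only at these vertices. For $N\ge4$ there are no elliptic points, so the mirrors are disjoint and each embeds in $Y_1(N)$. This settles $N=4$. For $N=5$, consider the mirror $\re\tau=1/2$ for the datum $t=1/5$. On it $Q$ is negative near $\infty$ and positive near $1/2$. So one of the two zeros lies on a mirror of rhombic tori, while the T$'$--R$'$ line is a mirror of rectangular tori. The claim follows.

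On a line, $f=A/\psi=\im\phi$ satisfies $f_{\eta\eta}=Qf$, and $1/\varrho$ is proportional to $f/\eta$. With $H=\eta f_\eta-f$ we have
\[
(f/\eta)_\eta=H/\eta^2,\qquad H_\eta=\eta Qf.
\]
If $y>0$, then $Q>0$ for large $\eta$. So $H$ decreases on a possibly empty initial interval and increases afterwards. As $f/\eta\to\infty$ at both ends, $H$ has exactly one zero. If $y=0$, then $N=2$ and $H$ is strictly monotone. As $f/\eta$ runs from $\infty$ to $0$, $H$ has no zero. This proves Theorem~\ref{thm:ratio} for the classical families.

\subsection{tG, rGL and QTZ}

From now on $\nabla$ and $\Delta$ refer to the hyperbolic metric, and $\partial=\partial/\partial\tau$. From~\eqref{eq:wronski} we get $\partial^2A=-QA$ and $A\,\partial\bar\partial A-|\partial A|^2=-1/4$, that is,
\begin{equation}\label{eq:m}
\partial(\eta^2\partial m)=-\eta^2Qm,\qquad\Delta\log m=1-m^{-2}.
\end{equation}
Define
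\[
p=\frac{-2i\eta\,\partial m}{m+1},\qquad J=\frac{|\nabla m|^2-(m+1)^2}{m}=\frac{(m+1)^2}{m}\big(|p|^2-1\big).
\]
Then~\eqref{eq:m} yields $\partial J=-4\eta^2Q\,\bar\partial m$. Where $\psi$ is real, \eqref{eq:wronski} also gives $\partial A=A\psi'/\psi+i/2$, or
\[
\frac{\psi'}{\psi}=\frac{m+1}{2i\eta m}\,(1-p).
\]
So a point of $\cC$ is a vertex exactly when $p=1$. Away from the vertices we use $\log\psi$ as a parameter, and find
\begin{equation}\label{eq:flow}
\frac{d\log\varrho}{d\log\psi}=\frac{1-|p|^2}{|1-p|^2},\qquad
\frac{dJ}{d\log\psi}=8\eta^2m\re\frac{Q\bar p}{p-1}.
\end{equation}
We must show that $J<0$ on the three arcs.

Here $(k,N)$ is $(2,2)$, $(3,2)$ or $(2,3)$. At a conical cusp we can arrange $\tilde t=\pm\tilde\tau/N$. Put $w=\tilde\tau/N=X+iY$ and $Q\,d\tau^2=Q_w\,dw^2$. The mirrors ending at this cusp are the lines $X\in\frac12\Z$. We call $\{Y\ge1\}$ the \emph{horoball} of the cusp. Distinct horoballs are disjoint. The next lemma is proved in the Appendix.

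\begin{lemma}\label{lem:est}
Outside the horoballs, $|p|<1$. In a horoball, the angles $\alpha_1=\arg(m_Y+im_X)$ and $\alpha_2=\arg Q_w$ satisfy
\[
|\alpha_1|\le19\,e^{-2\pi Y}|\sin2\pi X|,\qquad|\alpha_2|\le18\,e^{-2\pi Y}|\sin2\pi X|.
\]
\end{lemma}

\begin{proposition}
On the tG, rGL and QTZ arcs, $J<0$.
\end{proposition}

\begin{proof}
The arc lies in a strip $0<\re\tau<b$ and ends at the sink $c$, where $(c,b)$ is $(1/4,1/2)$, $(2/3,1)$ or $(1/3,1/2)$. On the geodesics from $c$ to $0$ and to $b$, the parameter $\tilde q$ at $c$ is real. So these are mirrors, and on them $\arg\psi=\arg(\tau-c)-\pi/2\ne0$. The arc therefore stays in the ideal quadrilateral with vertices $\infty,0,c,b$, whose sides are mirrors.

A horoball can meet a mirror only if it is based at an endpoint, since otherwise it would meet its own reflection. So the arc meets only horoballs based at $\infty$, $0$ or $b$.

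Consider a point of the arc where $J\ge0$, that is, $|p|\ge1$. It lies in one of these horoballs. Write $p=|p|e^{i\varphi}$ with $|\varphi|\le\pi$. With $w'=dw/d\tau$ we have $p=-|p|e^{i\alpha_1}w'/|w'|$ and $Q=Q_ww'^2$. Hence $\arg(Q/p^2)=\alpha_2-2\alpha_1$. We claim that
\begin{equation}\label{eq:angle}
|\alpha_2-2\alpha_1|<|\varphi|/2.
\end{equation}
For the horoball at $\infty$ this is clear, as $|\varphi|=\pi-|\alpha_1|$. For the other two, the vertical side of the quadrilateral is a line $X=X_0\in\frac12\Z$, and $w'$ is a positive multiple of $(w-X_0)^2$. Put $\chi=|X-X_0|/Y>0$. Then $|\varphi|\ge2\arctan\chi-|\alpha_1|$. Since $Ye^{-2\pi Y}\le e^{-2\pi}$ and $66\cdot2\pi e^{-2\pi}<0.78<\pi/4$,
\[
|\alpha_2|+\tfrac52|\alpha_1|\le66\,e^{-2\pi Y}\min(1,2\pi Y\chi)<\tfrac\pi4\min(1,\chi)\le\arctan\chi.
\]
This proves~\eqref{eq:angle}.

Now $Q\bar p/(p-1)$ is a positive multiple of $(Q/p^2)/(|p|-e^{-i\varphi})$. As $|p|\ge1$, the argument of $|p|-e^{-i\varphi}$ is at most $(\pi-|\varphi|)/2$ in absolute value. By~\eqref{eq:flow} and~\eqref{eq:angle}, $dJ/d\log\psi>0$ at every point of the arc where $J\ge0$.

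If there were such a point, $J$ would be positive and increasing from there to the end at which $\psi$ is largest. But on tG and rGL this end is the vertex, where $J=0$. On QTZ it is the flat cusp $\infty$, where $J\to-4$ by Lemma~\ref{lem:cusp}.
\end{proof}

By~\eqref{eq:flow}, $\varrho$ has positive derivative along the three arcs. This completes the proof of Theorems~\ref{thm:ratio} and~\ref{thm:qtz}.

\section{Discussion}\label{sec:discuss}

\subsection{Counting}
By Theorem~\ref{thm:ratio}, at most three surfaces share a type and an axial ratio. Three occur exactly for the type $(3,3,3)$ with $\varrho<\varrho_*$, namely two rPD surfaces and one rGL surface.

\subsection{Bifurcation}
It was observed numerically in~\cite[\S6.1]{chen} that the endpoints of tG and rGL are conjugate to the tP and rPD surfaces of maximal height. This follows from~\eqref{eq:flow}. Indeed $p=1$ at the endpoint. Conjugation turns $z$ by a right angle and changes $p$ to $-1$, so the conjugate surface is the unique critical point of $\varrho$ in its family.

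\subsection{Open cases}
For $g>n$ the quotient may have higher genus, or the Gauss map may have several zeros on it. The period problem then involves more than one complex modulus, and our method does not apply. We have also not treated screw motions that exchange the two sides.

\appendix

\section{Estimates near a conical cusp}

We prove Lemma~\ref{lem:est}. Work in the coordinate $w$ and drop the tildes. Put $q=e^{2\pi iw}$ and $\nu=N\mu=a(1-1/N)\in\{1/4,1/3\}$. Assume $Y\ge1$, so that $\delta:=|q|<0.00187$. For a real power series without constant term let $\|f\|=\sum j|f_j|\delta^j$. Then $|f|\le\|f\|$ and $|\im f|\le\|f\|\,|\sin2\pi X|$.

\subsection*{The angle $\alpha_2$}
We have $Q_w=\pi^2\nu^2\mathcal E$, where $\mathcal E$ is a modular form of weight $4$ for $\Gamma_0(N)$ that equals $1$ at $\infty$ and vanishes at the other cusp. For $N=2,3$ the forms of weight $4$ are spanned by the Eisenstein series $E_4(w)$ and $E_4(Nw)$. Hence
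\[
\mathcal E=\frac{N^4E_4(Nw)-E_4(w)}{N^4-1}=1+\sum_{j\ge1}e_jq^j,\qquad|e_j|\le16\sum_{l\mid j}l^3.
\]
This gives $\|\mathcal E-1\|\le17\delta$. The bound for $\alpha_2$ follows, as $17/(1-17\delta)<18$.

\subsection*{The angle $\alpha_1$}
With $u_\pm$ from Lemma~\ref{lem:cusp}, the series $\ell=q\,\frac{d}{dq}\log u_\pm$ solve
\[
q\frac{d\ell}{dq}\pm\nu\ell+\ell^2=\frac{\nu^2}{4}(\mathcal E-1).
\]
Their coefficients are real and satisfy $j|\ell_j|\le\frac32\big(|e_j|/36+\sum_{0<l<j}|\ell_l\ell_{j-l}|\big)$. Induction on the partial sums gives $\|\ell\|\le3\delta/4$. Put
\[
\Theta=\frac{|f_-|^2+|f_+|^2}{|f_-|^2-|f_+|^2},\qquad1\le\Theta\le\coth(2\pi\nu Y)<1.091.
\]
Differentiating $A=|f_-|^2-|f_+|^2$, we obtain
\begin{equation}\label{eq:dA}
|\partial_X\log A|\le3\pi\delta\Theta\,|\sin2\pi X|,\qquad|\partial_Y\log A-2\pi\nu\Theta|\le3\pi\delta\Theta,
\end{equation}
where $3\pi\delta\Theta<10.3\,\delta<0.02$. Since $m=A/(NY)$, we have $\partial_Y\log m\ge\pi/2-1.02>0.55$. The bound for $\alpha_1$ follows, as $10.3/0.55<19$.

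\subsection*{Outside the horoballs}
Consider $B=m^{1/3}|\nabla\log m|$. On $Y=1$, \eqref{eq:dA} and $\frac{2\pi}3\coth\frac{2\pi}3<2.159$ give $|\nabla\log m|<1.18$. Since $a\le2/3$, we have $\big|\binom{-a}{j}\big|\le\prod_{l\le j}(1-\frac1{3l})\le j^{-1/3}$. So~\eqref{eq:c0} gives $|u_-(0)|^2\le(N/\nu+5)/4\pi$, and on $Y=1$,
\[
m\le\frac{|f_-|^2}{N}\le\frac{e^{2\pi\nu+3\delta/2}}{4\pi}\Big(\frac1\nu+\frac52\Big)<3.6.
\]
Hence $B<1.81$ on the boundary of the horoballs. At the flat cusp, $B\to0$ by Lemma~\ref{lem:cusp}.

The function $B$ has no positive local maximum. To see this, write $U=\log m$ and $P=|\nabla U|$. At a critical point of $B$ with $P>0$, take an orthonormal frame whose first vector is $\nabla U/P$. There $U_{11}=-P^2/3$, $U_{12}=0$ and $U_{22}=\Delta U+P^2/3$. Bochner's formula and~\eqref{eq:m} give
\[
\Delta\log B=\frac{U_{22}^2-U_{11}^2}{P^2}+2m^{-2}-1+\frac{\Delta U}{3}=\frac{(\Delta U)^2}{P^2}+m^{-2}>0.
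\]
Applying the maximum principle on $Y_1(N)$, we get $B<1.81$ outside the horoballs. There,
\[
|p|=B\,\frac{m^{2/3}}{m+1}\le1.81\cdot\frac{2^{2/3}}{3}<1.
\]
This proves Lemma~\ref{lem:est}. \qed

\end{document}
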